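\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\SPLIT}{\mathsf{SPLIT}}
\newcommand{\OPEN}{\mathsf{OPEN}}

\title{Better Approximations for Coflow Scheduling via Mean Completion Times and Balanced Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Coflow Scheduling can be approximated in deterministic polynomial
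time within a factor of $21/8=2.625$, and within a factor of $50/17<2.95$ when
coflows have integer release dates. The best previous factors were $2.77$ and
$3.17$, due to Cherniavskii et al.\ (2026).

Two ideas are added to their iterated rounding theorem: (1) time blocks are
filled by explicit reweightings of a time-indexed LP solution, and (2) a
fraction of one slot is left unused in the first block, which allows the most
urgent coflows to finish halfway through that block.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A coflow is a set of data transfers that is useful only once all of them are
complete. Scheduling coflows on a switch was proposed by Chowdhury, Zhong, and
Stoica~\cite{Chowdhury2014}. In the standard offline model, unit transfers are
the edges of a bipartite multigraph on the input and output ports, and one
matching is served in each time slot. The goal is to minimize the total weighted
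completion time of the coflows, possibly subject to release dates. The problem
contains concurrent open shop, so by a result of Sachdeva and
Saket~\cite{SachdevaSaket2013} no constant factor below $2$ is achievable unless
$P=NP$.

The first constant factors are due to Qiu, Stein, and Zhong~\cite{Qiu2015}.
Ahmadi et al.~\cite{Ahmadi2017} and Shafiee and
Ghaderi~\cite{ShafieeGhaderi2018} reached $4$ without release dates and $5$ with
them, and Fukunaga~\cite{Fukunaga2022} obtained the same factors from a
time-indexed LP. Im, Moseley, Pruhs, and Purohit~\cite{Im2019} stretch a
time-indexed LP solution by a random factor. This produces deadlines that cost
at most twice the optimum and can be met fractionally. When each slot serves an
independent set of a matroid, such deadlines can also be met integrally, which
gives a factor $2$. For matchings this last step fails.

Rohwedder and Schnaars~\cite{RS2025} start from the same deadlines and assign
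edges to blocks of consecutive slots by iterated rounding, overloading each
block by at most two. The best of several schedules then gives factors $3.42$
and $4.36$. They also obtain $2+\varepsilon$ when the optimum is large compared
with the total weight, and in~\cite{RS2026} they extend the approach to
nonbipartite graphs. Cherniavskii, Fedorovich, Koshelev, Kupavskii, Moiseev,
Ozhegov, and Shekhovtsov~\cite{CFKKMOS} reduce the overload to one, and to zero
in a single \emph{protected} block. Together with list edge coloring for release
dates, this gives $58/21<2.77$ and $1821/575<3.17$. To our knowledge these are
the best factors known, and \cite{CFKKMOS} is the work closest to ours.

\subsection{Our Contribution}\label{sec:contribution}

We lower both factors; see Table~\ref{tab:comparison}.

\begin{theorem}[Without release dates]\label{thm:no-release}
Coflow Scheduling without release dates can be approximated within a factor of
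$21/8=2.625$ in deterministic polynomial time.
\end{theorem}

\begin{theorem}[With release dates]\label{thm:release}
Coflow Scheduling with nonnegative integer release dates can be approximated
within a factor of $50/17\ (<2.95)$ in deterministic polynomial time.
\end{theorem}

Both guarantees hold against the value of the relaxation~\eqref{lp} below, so
they also bound its integrality gap.

\begin{table}[htbp]
\caption{Deterministic approximation factors. Decimals are rounded up.}
\label{tab:comparison}
\centering
\small
\begin{tabular}{@{}lrr@{}}
\toprule
Work & No release dates & Release dates\\
\midrule
Ahmadi et al.\ (2017)~\cite{Ahmadi2017} & $4$ & $5$\\
Rohwedder--Schnaars (2025)~\cite{RS2025} & $140/41$ $(3.42)$ & $4.36$\\
Cherniavskii et al.\ (2026)~\cite{CFKKMOS} & $58/21$ $(2.77)$ & $1821/575$ $(3.17)$\\
\midrule
This paper & $21/8$ $\mathbf{(2.625)}$ & $50/17$ $\mathbf{(2.95)}$\\
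\bottomrule
\end{tabular}
\end{table}

\paragraph{Kernels in place of deadlines.}
The algorithms of~\cite{RS2025,CFKKMOS} see the LP solution through a set of
fractionally feasible deadlines. We keep the solution itself and fill each block
with a weighted sum of LP slots. We call the sequence of weights a
\emph{kernel}. Our main kernels decrease linearly in time. They are a discrete
form of the stretch of Im et al.~\cite{Im2019}, averaged over its random factor.
By linearity, the mean LP time of an edge is enough to bound the mass that it
receives from such a kernel. In particular, an edge with a very small mean
receives mass close to $2$ although it needs only $1$. This surplus cannot be
read off from the deadlines.

\paragraph{Splitting the protected block.}
If blocks end at integer deadlines, the analysis is tight only for deadlines
just above an integer. We can therefore afford to move all block thresholds down
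by a random amount $\eta\in[0,1)$, which frees some capacity in the first block.
The freed capacity and the surplus above are enough to reserve \emph{two} slots
for each urgent edge at each of its endpoints. A balanced split of the other
edges then makes room for all urgent edges in the first half of the block.
In~\cite{CFKKMOS}, serving the most urgent coflows early delays all other
coflows by a slot. Here it does not.

\paragraph{Release dates.}
If a kernel is supported on LP slots no later than the first slot of its block,
then it gives positive mass only to released edges. Our linear kernels have this
property automatically after the first few slots, and for those slots we give
five explicit choices. No list coloring is needed.

\paragraph{The remaining gap.}
We do not reach the factor $2$, and we do not rule it out. By
Lemma~\ref{lem:triangle}, each coflow can be completed \emph{fractionally} by
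twice its LP completion time. We do not know whether an integral schedule can
always do the same. Our losses come from the additional slot in each unprotected
block and from waiting for the end of a block.

The overall plan of blocks, iterated rounding, and averaging over shifted block
boundaries is taken from~\cite{RS2025,CFKKMOS}. The rounding theorem
(Theorem~\ref{thm:rounding}) is that of~\cite{CFKKMOS}.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes notation and states two classical facts
about bipartite graphs. Section~\ref{sec:fractional} presents the relaxation,
the kernels, and the rounding theorem. Theorem~\ref{thm:no-release} is proved in
Section~\ref{sec:no-release} and Theorem~\ref{thm:release} in
Section~\ref{sec:release}. The two averaging calculations are in
Appendices~\ref{app:no-release} and~\ref{app:release}.

\section{Definitions and Known Results}\label{sec:preliminaries}

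\subsection{Coflow scheduling problem}

Let $G=(V_1\sqcup V_2,E)$ be a bipartite multigraph, with parallel edges listed
separately, and put $V=V_1\sqcup V_2$. We write $\delta(v)$ for the set of edges
at a vertex $v$ and $\deg_F(v)=|F\cap\delta(v)|$ for $F\subseteq E$. We also
write $[n]=\{1,\ldots,n\}$ and $s^+=\max\{s,0\}$.

An instance partitions $E$ into nonempty \emph{coflows} $E_1,\ldots,E_n$. Coflow
$E_j$ has a weight $\omega_j>0$ and a release date $r_j\in\mathbb Z_{\ge0}$, and
we set $r_e=r_j$ for $e\in E_j$. A \emph{schedule} is a map
$\sigma:E\to\mathbb Z_{\ge1}$ such that $\sigma(e)>r_e$ for every edge and the
edges in each slot form a matching. Its cost is
\[
 \cost(\sigma)=\sum_{j\in[n]}\omega_jC_j^*(\sigma),
 \qquad\text{where}\qquad C_j^*(\sigma)=\max_{e\in E_j}\sigma(e).
\]
The least possible cost is $\OPT$. The problem \emph{without release dates} is
the case $r_1=\cdots=r_n=0$.

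\subsection{Known graph results}

\begin{lemma}[K\H{o}nig~\cite{Konig1916}]\label{lem:konig}
The edges of a bipartite multigraph with all degrees at most $d$ can be
partitioned into $d$ (possibly empty) matchings in polynomial time.
\end{lemma}

The next lemma is a standard consequence of total unimodularity; see,
e.g.,~\cite{Schrijver1986}.

\begin{lemma}[Balanced splitting]\label{lem:split}
Let $F\subseteq E$ and let $\varphi\in[0,1]$ be rational. In polynomial time one
can find a partition $F=F'\sqcup F''$ such that, for all $v\in V$,
\[
 \deg_{F'}(v)\le\ceil{\varphi\deg_F(v)},
 \qquad
 \deg_{F''}(v)\le\ceil{(1-\varphi)\deg_F(v)}.
\]
\end{lemma}

\begin{proof}
Consider the vectors $z\in[0,1]^F$ whose sum over the edges at each vertex $v$
lies between $\floor{\varphi\deg_F(v)}$ and $\ceil{\varphi\deg_F(v)}$. They form
a polytope that contains the constant vector $\varphi$. It is integral because
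$G$ is bipartite. Let $F'$ be the support of one of its vertices.
\end{proof}

\section{Fractional Scheduling and Iterated Rounding}\label{sec:fractional}

\subsection{Fractional Schedule}\label{sec:lp}

We use the following relaxation, a version of the integer program displayed
in~\cite[Section~2.2]{CFKKMOS} without integrality. It has a variable
$x_{e,t}\ge0$ for every edge $e$ and every slot $t$ with $r_e<t\le r_e+|E|$. All
other $x_{e,t}$ are zero.
\begin{equation}\tag{LP}\label{lp}
\begin{aligned}
 \min\quad&\sum_{j\in[n]}\omega_jC_j\\
 \text{subject to}\quad
 &\sum_tx_{e,t}=1&&\forall e\in E,\\
 &\sum_{e\in\delta(v)}x_{e,t}\le1&&\forall v\in V,\ \forall t\ge1,\\
 &\sum_tt\,x_{e,t}\le C_j&&\forall j\in[n],\ \forall e\in E_j.
\end{aligned}
\end{equation}
In any schedule, one of the slots $r_e+1,\ldots,r_e+|E|$ contains no edge other
than $e$. Hence some optimal schedule places every edge within its range, and
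the value of \eqref{lp} is at most $\OPT$.

Fix an optimal solution $(x,C)$. The \emph{level} of coflow $E_j$ is $y_j=2C_j$,
and each edge $e\in E_j$ has level $y_e=y_j$. Then
\begin{equation}\label{eq:levels}
 \sum_{j\in[n]}\omega_jy_j\le2\OPT,
 \qquad
 \sum_tt\,x_{e,t}\le\frac{y_e}2,
 \qquad
 y_e\ge2(r_e+1).
\end{equation}

Coflows with $C_j\ge|E|$ are easy to handle. We set them aside, schedule the
other coflows, and then insert each missing edge $e$ into an empty slot among
$r_e+1,\ldots,r_e+|E|$. Such a coflow finishes by $r_j+|E|\le y_j$, which is
better than the bounds we aim for, and it delays nothing. From now on we ignore
these coflows. All remaining levels are then polynomially bounded, and so is the
number of blocks in our algorithms.

\begin{lemma}\label{lem:degree}
For every $y\ge2$, each vertex meets at most $\floor y-1$ edges of level at most
$y$.
\end{lemma}

\begin{proof}
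Suppose that $k\ge1$ such edges meet at a vertex. They have total mass $k$, and
at most one unit of it lies in each slot. So their mean times add up to at least
$1+\cdots+k$. Thus $ky/2\ge k(k+1)/2$, that is, $k\le y-1$.
\end{proof}

\subsection{Kernels}\label{sec:kernels}

A \emph{kernel} is a finitely supported function
$K:\mathbb Z_{\ge1}\to\mathbb R_{\ge0}$. We write it as the list
$(K(1),K(2),\ldots)$ and omit trailing zeros. Its \emph{size}, and the
\emph{mass} that it gives to an edge $e$, are
\[
 |K|=\sum_tK(t),\qquad K[e]=\sum_tK(t)\,x_{e,t}.
\]

\begin{lemma}\label{lem:kernel}
Let $K$ be a kernel.
\begin{enumerate}
\item[(a)] For every vertex $v$, we have $\sum_{e\in\delta(v)}K[e]\le|K|$.
\item[(b)] If $\ell$ is a nonincreasing affine function and $K(t)\ge\ell(t)$ for
all integers $t\ge1$, then $K[e]\ge\ell(y_e/2)$ for every edge $e$.
\item[(c)] If $K(t)=0$ for all $t>s$ and $K[e]>0$, then $r_e<s$.
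\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from the vertex constraints of \eqref{lp}. For~(b), we have
$K[e]\ge\sum_t\ell(t)x_{e,t}=\ell(\sum_tt\,x_{e,t})\ge\ell(y_e/2)$. In~(c), some
$t\le s$ has $x_{e,t}>0$, and hence $r_e<t$.
\end{proof}

For a real number $Y\ge3$, define the \emph{triangular kernel}
\[
 M_Y(t)=\left(2-\frac{2(t-1)}{Y-2}\right)^{\!+}=\frac{2\,(Y-1-t)^+}{Y-2}.
\]
It is positive exactly for $t<Y-1$.

\begin{lemma}[Triangular kernels]\label{lem:triangle}
Let $Y\ge3$, and put $\eta=\ceil Y-Y$.
\begin{enumerate}
\item[(a)] Every edge satisfies $M_Y[e]\ge2-\dfrac{y_e-2}{Y-2}$. In particular,
$M_Y[e]\ge1$ whenever $y_e\le Y$.
\item[(b)] $|M_Y|=Y-1+\dfrac{\eta(1-\eta)}{Y-2}$.
\item[(c)] For every integer $\tau\ge1$, the difference $M_{Y+\tau}-M_Y$ is a
kernel of size at most $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) is Lemma~\ref{lem:kernel}(b) with $\ell(t)=2-2(t-1)/(Y-2)$. For~(b),
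write $Y-1=m+f$ with $m$ an integer and $0\le f<1$. Then
\[
 |M_Y|=\frac{2}{m-1+f}\sum_{t=1}^m(m+f-t)
 =\frac{m(m-1+2f)}{m-1+f}=m+f+\frac{f(1-f)}{m-1+f},
\]
and $f(1-f)=\eta(1-\eta)$. For~(c), note that $M_Y(t)$ is nondecreasing in $Y$.
The size bound follows from~(b), because $Y$ and $Y+\tau$ have the same $\eta$.
\end{proof}

For example, serve the masses given by $M_3/2$ in each of slots $1$ and $2$, and
those given by $M_{s+1}-M_s$ in slot $s\ge3$. This is a fractional schedule that
respects release dates and completes $E_j$ by time
$\max\{2,\ceil{y_j}-1\}\le y_j$.

\subsection{The Iterated Rounding Procedure}\label{sec:rounding}

We need the rounding theorem of~\cite{CFKKMOS} with the first block protected.
It is important for us that the capacities may depend on the vertex. For
completeness we include a condensed version of their argument.

\begin{theorem}[{Cherniavskii et al.~\cite[Theorem~4]{CFKKMOS}}]
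\label{thm:rounding}
Let $F\subseteq E$, and let $c_{v,b}$ be nonnegative integers for $v\in V$ and
$b\in[B]$. Suppose that rational numbers $z_{e,b}\ge0$ satisfy
\[
 \sum_{b\in[B]}z_{e,b}\ge1\quad(e\in F),
 \qquad
 \sum_{e\in F\cap\delta(v)}z_{e,b}\le c_{v,b}\quad(v\in V,\ b\in[B]).
\]
Then one can find in polynomial time a partition $F=F_1\sqcup\cdots\sqcup F_B$
such that $z_{e,b}>0$ for all $e\in F_b$, and
$\deg_{F_b}(v)\le c_{v,b}+\ind_{\{b>1\}}$ for all $v$ and $b$.
\end{theorem}

\begin{proof}
Delete the zero variables, and scale the others down so that each edge satisfies
the assignment equation $\sum_bz_{e,b}=1$. Repeatedly compute an extreme point of
the current system and simplify the system as follows. A variable equal to $0$
is deleted. If $z_{e,b}=1$, then $e$ is put into $F_b$ and removed, and the
capacities of block $b$ at its endpoints drop by one. A capacity constraint
$(v,b)$ with at most $c_{v,b}+\ind_{\{b>1\}}$ variables is discarded, since no
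later choice can violate the required bound. It suffices to show that some
simplification is possible as long as an edge remains.

Suppose that none is, so that all variables lie strictly between $0$ and $1$.
Choose a set $\mathcal C$ of tight capacity constraints whose rows, together with
the assignment rows, form a basis. Let $\mathcal C_v$ consist of its constraints
at $v$. Let $s_v$ be the sum of $1-z_{e,b}$ over all variables with
$e\in\delta(v)$. This is the number of variables at $v$ minus the number of
remaining edges at $v$. Hence $s_v$ is an integer and $\sum_vs_v=2|\mathcal C|$.

Let $v$ be a vertex with a remaining edge. A constraint $(v,b)\in\mathcal C_v$
is tight and cannot be discarded, so its variables contribute at least
$1+\ind_{\{b>1\}}$ to $s_v$. Some variable at $v$ lies in no constraint of
$\mathcal C_v$, since otherwise the rows of $\mathcal C_v$ and the assignment
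rows at $v$ would have equal sums. That variable contributes a positive amount.
By integrality,
\[
 s_v\ge2|\mathcal C_v|+\ind_{\{(v,1)\notin\mathcal C\}}.
\]
Summing over $v$ shows that $(v,1)\in\mathcal C$ for every vertex with a
remaining edge. But the sum of these rows over $V_1$ equals their sum over
$V_2$, which contradicts linear independence.
\end{proof}

\section{Coflow Scheduling without Release Dates}\label{sec:no-release}

In this section all release dates are zero.

\subsection{Scheduling via Balanced Splitting}\label{sec:split}

The algorithm $\SPLIT_{\lambda,\tau}^{\eta}$ has integer parameters
$\lambda\ge3$ and $\tau\ge1$ and a rational parameter $\eta\in[0,1)$. Put
\[
 g(y)=(\floor y-1)(y-2).
\]
A level $y$ is \emph{urgent} if $g(y)\le(\lambda-2)\eta$, and an edge is urgent
if its level is. Let $U$ be the set of urgent edges, and let $u_v=\deg_U(v)$.

\medskip\noindent\textbf{1. Blocks and Fractional Assignment.}
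Define thresholds and kernels by
\[
 Y_b=\lambda+1-\eta+(b-1)\tau,
 \qquad k_1=M_{Y_1},
 \qquad k_b=M_{Y_b}-M_{Y_{b-1}}\quad(b\ge2).
\]
For $e\notin U$, let $\beta(e)$ be the least $b\ge1$ with $y_e\le Y_b$. Set
$z_{e,b}=k_b[e]$ for $b\le\beta(e)$, and $z_{e,b}=0$ otherwise. By
Lemma~\ref{lem:triangle}(a), we have
$\sum_bz_{e,b}=M_{Y_{\beta(e)}}[e]\ge1$. By Lemmas~\ref{lem:kernel}(a)
and~\ref{lem:triangle}(c), the load of each vertex in a block $b\ge2$ is at most
$\tau$. The main point is that the first block has two units to spare for each
urgent edge.

\begin{claim}\label{clm:reserve}
Every vertex $v$ satisfies $\sum_{e\in\delta(v)\setminus U}z_{e,1}\le\lambda-2u_v$.
\end{claim}

\begin{proof}
Since $Y_1-2=\lambda-1-\eta$, Lemma~\ref{lem:triangle}(b) gives
\[
 |k_1|=\lambda-\eta+\frac{\eta(1-\eta)}{Y_1-2}
      =\lambda-\frac{(\lambda-2)\eta}{Y_1-2}.
\]
By Lemma~\ref{lem:kernel}(a), this settles the case $u_v=0$. Otherwise let $y$
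be the largest level of an urgent edge at $v$. Lemma~\ref{lem:degree} gives
$u_v\le\floor y-1$, so by Lemma~\ref{lem:triangle}(a),
\[
 \sum_{e\in\delta(v)\cap U}k_1[e]
 \ge2u_v-\frac{u_v(y-2)}{Y_1-2}
 \ge2u_v-\frac{g(y)}{Y_1-2}
 \ge2u_v-\frac{(\lambda-2)\eta}{Y_1-2}.
\]
Subtracting this from $\sum_{e\in\delta(v)}k_1[e]\le|k_1|$ proves the claim.
\end{proof}

\noindent\textbf{2. Rounding.}
Apply Theorem~\ref{thm:rounding} to the edges outside $U$, with
$c_{v,1}=\lambda-2u_v$ and $c_{v,b}=\tau$ for $b\ge2$. By
Claim~\ref{clm:reserve}, these capacities are nonnegative and $z$ respects them.
We obtain sets $F_1,F_2,\ldots$ such that each edge $e\notin U$ lies in some
$F_b$ with $b\le\beta(e)$, and
\[
 \deg_{F_1}(v)\le\lambda-2u_v,
 \qquad
 \deg_{F_b}(v)\le\tau+1\quad(b\ge2).
\]

\medskip\noindent\textbf{3. Splitting the First Block.}
Let $a=\ceil{\lambda/2}$. Apply Lemma~\ref{lem:split} to $F_1$ with
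$\varphi=a/\lambda\ge1/2$. The two parts satisfy
\[
 \deg_{F'}(v)\le\ceil{a-2\varphi u_v}\le a-u_v,
 \qquad
 \deg_{F''}(v)\le\ceil{(1-\varphi)\lambda}=\lambda-a.
\]
Thus $U\cup F'$ has maximum degree at most $a$. Using Lemma~\ref{lem:konig},
schedule $U\cup F'$ in the first $a$ slots and $F''$ in the next $\lambda-a$
slots. Then schedule $F_2,F_3,\ldots$ in this order, in $\tau+1$ slots each.

\medskip
Block $b$ ends at time $\lambda+(b-1)(\tau+1)$, and
$\beta(e)=1+\ceil{(y_e-Y_1)/\tau}^+$. We have therefore proved the following.

\begin{lemma}\label{lem:split-bound}
Algorithm $\SPLIT_{\lambda,\tau}^{\eta}$ runs in polynomial time, and its
schedule completes each coflow $E_j$ by time $P_{\lambda,\tau}^{\eta}(y_j)$,
where
\[
 P_{\lambda,\tau}^{\eta}(y)=
 \begin{cases}
  \ceil{\lambda/2},&g(y)\le(\lambda-2)\eta,\\[2pt]
  \lambda+(\tau+1)\ceil{\dfrac{y-\lambda-1+\eta}{\tau}}^+,&\text{otherwise}.
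 \end{cases}
\]
\end{lemma}

\subsection{Final Bound for Coflow Scheduling without Release Dates}

For the analysis, choose the parameters at random. Let $\tau=3$ with probability
$3/4$ and $\tau=4$ otherwise. Given $\tau$, draw $\lambda'$ uniformly from
$\{4,\ldots,\tau+3\}$. Independently, draw $\eta$ uniformly from $[0,1)$. Put
$\lambda=3$ if $\lambda'=\tau+3$ and $\eta<2/5$, and put $\lambda=\lambda'$
otherwise. Table~\ref{tab:no-release} shows the resulting distribution.

\begin{table}[htbp]
\caption{The nine pairs $(\lambda,\tau)$. For each pair, the probability density
in $\eta$ is constant on the given range and zero elsewhere.}
\label{tab:no-release}
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l*{9}{c}@{}}
\toprule
$(\lambda,\tau)$ & $(3,3)$ & $(4,3)$ & $(5,3)$ & $(6,3)$
 & $(3,4)$ & $(4,4)$ & $(5,4)$ & $(6,4)$ & $(7,4)$\\
\midrule
Range & $[0,\frac25)$ & $[0,1)$ & $[0,1)$ & $[\frac25,1)$
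 & $[0,\frac25)$ & $[0,1)$ & $[0,1)$ & $[0,1)$ & $[\frac25,1)$\\
Density & $\frac14$ & $\frac14$ & $\frac14$ & $\frac14$
 & $\frac1{16}$ & $\frac1{16}$ & $\frac1{16}$ & $\frac1{16}$ & $\frac1{16}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:no-release}]
We use the following bound, which is proved in Appendix~\ref{app:no-release}.

\begin{claim}\label{clm:no-release}
For every $y\ge2$, we have $\Ex\,P_{\lambda,\tau}^{\eta}(y)\le\frac{21}{16}\,y$.
\end{claim}

For a fixed pair $(\lambda,\tau)$, the sum
$\sum_j\omega_jP_{\lambda,\tau}^{\eta}(y_j)$ is a step function of $\eta$. It can
jump only where $y_j+\eta$ is an integer or $g(y_j)=(\lambda-2)\eta$ for some
$j$. These at most $2n$ points cut $[0,1)$ into intervals. Evaluate the sum at
the midpoint of each interval, for each of the nine pairs, and run $\SPLIT$ with
the parameters that give the smallest value. That value is at most the
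expectation. By Lemma~\ref{lem:split-bound} and~\eqref{eq:levels}, the resulting
schedule $\sigma$ satisfies
\[
 \cost(\sigma)\le\frac{21}{16}\sum_{j\in[n]}\omega_jy_j\le\frac{21}{8}\OPT.
 \qedhere
\]
\end{proof}

\section{Coflow Scheduling with Release Dates}\label{sec:release}

By Lemma~\ref{lem:kernel}(c), a block respects release dates if its kernel
vanishes beyond the first slot of the block. This restricts the first one or two
blocks, which we call the \emph{opening}. Section~\ref{sec:openings} lists five
openings, Section~\ref{sec:open-algorithm} extends each of them to a schedule,
and Section~\ref{sec:release-final} combines the schedules.

\subsection{Openings}\label{sec:openings}

Table~\ref{tab:openings} gives the slots, the capacity, and the kernel of each
block in each opening. A first block has as many slots as its capacity, and a
second block has one more. Each opening also has a threshold $Y$ and a last slot
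$R\ge Y$. We write $Q$ for the sum of its kernels.

\begin{table}[htbp]
\caption{The five openings.}
\label{tab:openings}
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}cccccccccc@{}}
\toprule
 & \multicolumn{3}{c}{First block} & \multicolumn{3}{c}{Second block} & & & \\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
 & Slots & Cap. & Kernel & Slots & Cap. & Kernel & $Q$ & $Y$ & $R$\\
\midrule
$O_1$ & 1--2 & $2$ & $M_3=(2)$ & 3--5 & $2$ & $(0,\frac43,\frac23)$
 & $M_5$ & $5$ & $5$\\
$O_2$ & 1--2 & $2$ & $M_3=(2)$ & 3--6 & $3$ & $(\frac25,\frac85,1)$
 & $(\frac{12}5,\frac85,1)$ & $\frac{11}2$ & $6$\\
$O_3$ & 2--4 & $3$ & $M_4=(2,1)$ & & & & $M_4$ & $4$ & $4$\\
$O_4$ & 2--4 & $3$ & $M_4=(2,1)$ & 5--7 & $2$ & $(0,\frac12,1,\frac12)$
 & $M_6$ & $6$ & $7$\\
$O_5$ & 2--5 & $4$ & $(2,\frac85)$ & & & & $(2,\frac85)$ & $\frac92$ & $5$\\
\bottomrule
\end{tabular}
\end{table}

Opening $O_5$ has one special rule. Edges of level at most $9/2$ use the larger
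kernel $\widehat Q=(2,\frac85,\frac25)$ in its block. These edges have $r_e\le1$
by~\eqref{eq:levels}, so they are released before the block begins.

\begin{lemma}\label{lem:openings}
Each opening has the following properties.
\begin{enumerate}
\item[(a)] Every edge of level at most $Y$ receives total mass at least $1$ from
the opening.
\item[(b)] For $\tau\in\{2,3\}$, the kernel $(M_{Y+\tau}-Q)^+$ has size at most
$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $O_1$, $O_3$, and $O_4$ we have $Q=M_Y$, so both parts follow from
Lemma~\ref{lem:triangle}.

For $O_2$ we have $Q(t)\ge\frac45(4-t)$, and the right side equals $1$ at
$t=11/4$. For $O_5$ we have $\widehat Q(t)\ge2-\frac45(t-1)$, and the right side
equals $1$ at $t=9/4$. In both cases Lemma~\ref{lem:kernel}(b) gives~(a).

In~(b) it is enough to treat $\tau=2$, since $|M_{Y+3}-M_{Y+2}|\le1$. For $O_2$
and $O_5$, respectively,
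\begin{align*}
 M_{15/2}&=\tfrac1{11}(22,18,14,10,6,2),
 &(M_{15/2}-Q)^+&=\left(0,\tfrac2{55},\tfrac3{11},\tfrac{10}{11},\tfrac6{11},\tfrac2{11}\right),\\
 M_{13/2}&=\tfrac19(18,14,10,6,2),
 &(M_{13/2}-Q)^+&=\left(0,0,\tfrac{10}9,\tfrac69,\tfrac29\right).
\end{align*}
The two kernels on the right have sizes $107/55$ and $2$.
\end{proof}

\subsection{Scheduling from an Opening}\label{sec:open-algorithm}

The algorithm $\OPEN_{i,\tau}$ uses the opening $O_i$ and a parameter
$\tau\in\{2,3\}$.

\medskip\noindent\textbf{1. Blocks and Fractional Assignment.}
Put $K_0=Q$ and $K_h=\max\{Q,M_{Y+h\tau}\}$ for $h\ge1$, where the maximum is
pointwise. After the opening, append blocks with $\tau+1$ slots and capacity
$\tau$ each. The $h$-th appended block has kernel $K_h-K_{h-1}$. Number all
blocks in order of time, and let $k_b$ be the kernel of block $b$.

Let $\beta(e)$ be the first block by which $e$ has received total mass at least
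$1$. For $b\le\beta(e)$, let $z_{e,b}$ be the mass that $e$ receives from block
$b$. This is $k_b[e]$, except under the special rule of $O_5$. For $b>\beta(e)$,
let $z_{e,b}=0$. By Lemmas~\ref{lem:openings}(a) and~\ref{lem:triangle}(a),
\begin{equation}\label{eq:beta}
 \text{block $\beta(e)$ ends by time }R+h(\tau+1)
 \quad\text{whenever $h\ge0$ and }y_e\le Y+h\tau.
\end{equation}

\begin{claim}\label{clm:admissible}
In every block, the load of each vertex under $z$ is at most the capacity.
Moreover, if $z_{e,b}>0$, then $r_e$ is smaller than the first slot of block $b$.
\end{claim}

\begin{proof}
We use parts~(a) and~(c) of Lemma~\ref{lem:kernel}. Each kernel in
Table~\ref{tab:openings} has size at most the capacity of its block and vanishes
beyond the first slot of that block. In $O_5$ the load is at most
$|\widehat Q|=4$, and the edges that use $\widehat Q$ have $r_e<2$.

The first appended kernel is $(M_{Y+\tau}-Q)^+$, whose size is at most $\tau$ by
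Lemma~\ref{lem:openings}(b). For $h\ge2$ we have
\[
 0\le K_h-K_{h-1}\le M_{Y+h\tau}-M_{Y+(h-1)\tau},
\]
so the size is at most $\tau$ by Lemma~\ref{lem:triangle}(c). Finally, the $h$-th
appended kernel can be positive only at integers $t<Y+h\tau-1$. Since $Y\le R$
and $\tau\le3$, such $t$ satisfy
\[
 t\le R+h\tau-2\le R+(h-1)(\tau+1)+1,
\]
and the right side is the first slot of the block.
\end{proof}

\noindent\textbf{2. Rounding.}
Apply Theorem~\ref{thm:rounding} to $z$, using the capacity of each block at all
vertices. The set $F_b$ assigned to block $b$ has maximum degree at most the
number of slots of the block. By Claim~\ref{clm:admissible}, all its edges are
released before the block begins.

\medskip\noindent\textbf{3. Scheduling the Blocks.}
Schedule each $F_b$ in the slots of block $b$ by Lemma~\ref{lem:konig}. The
openings $O_3$, $O_4$, and $O_5$ leave slot $1$ empty. For these openings, take
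the matching in the last slot of the first block, and move its edges with
$r_e=0$ to slot $1$.

\begin{lemma}\label{lem:open-bound}
Algorithm $\OPEN_{i,\tau}$ runs in polynomial time, and its schedule completes a
coflow of level $y$ by time
\begin{equation}\label{eq:open-bound}
 R+(\tau+1)\ceil{\frac{y-Y}{\tau}}^+.
\end{equation}
For $y<4$ the completion time is also bounded as follows:
\begin{equation}\label{eq:small}
\begin{array}{c|ccccc}
 &O_1&O_2&O_3&O_4&O_5\\
\hline
 2\le y\le3&2&2&3&3&4\\
 3<y<4&5&6&3&3&4
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Each edge $e$ is scheduled by the end of block $\beta(e)$, so \eqref{eq:beta}
gives \eqref{eq:open-bound}. For $O_1$ and $O_2$, the entries $5$ and $6$ are the
values of $R$. If $y_e\le3$, then $M_3[e]\ge1$ and hence $\beta(e)=1$, which
gives the entries $2$. For the other three openings, an edge with $y_e<4$ has
$\beta(e)=1$, by Lemma~\ref{lem:triangle}(a) or Lemma~\ref{lem:openings}(a). It
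also has $r_e=0$ by~\eqref{eq:levels}. After Step~3 it therefore lies before the
last slot of the first block.
\end{proof}

\subsection{Final Bound for Coflow Scheduling with Release Dates}
\label{sec:release-final}

We solve \eqref{lp}, run the nine algorithms in Table~\ref{tab:release}, and
keep the cheapest schedule. The weights in the table sum to $1$ and appear only
in the analysis.

\begin{table}[htbp]
\caption{The parameters of the nine algorithms $\OPEN_{i,\tau}$ and their
weights $a_{i,\tau}$.}
\label{tab:release}
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l*{9}{c}@{}}
\toprule
$(i,\tau)$ & $(1,2)$ & $(2,2)$ & $(4,2)$ & $(5,2)$
 & $(1,3)$ & $(2,3)$ & $(3,3)$ & $(4,3)$ & $(5,3)$\\
\midrule
$a_{i,\tau}$ & $\frac7{34}$ & $\frac7{34}$ & $\frac7{34}$ & $\frac7{34}$
 & $\frac1{34}$ & $\frac1{34}$ & $\frac2{34}$ & $\frac1{34}$ & $\frac1{34}$\\
\bottomrule
\end{tabular}
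\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:release}]
Let $\sigma_{i,\tau}$ be the schedule of $\OPEN_{i,\tau}$, and put
\[
 D_j=\sum_{(i,\tau)}a_{i,\tau}\,C_j^*(\sigma_{i,\tau}).
\]
Appendix~\ref{app:release} derives the following bound from
Lemma~\ref{lem:open-bound}.

\begin{claim}\label{clm:release}
For every $j\in[n]$, we have $34D_j\le50y_j$.
\end{claim}

The cheapest schedule $\sigma$ costs no more than the weighted average. Hence,
by~\eqref{eq:levels},
\[
 \cost(\sigma)\le\sum_{j\in[n]}\omega_jD_j
 \le\frac{25}{17}\sum_{j\in[n]}\omega_jy_j\le\frac{50}{17}\OPT.
 \qedhere
\]
\end{proof}

\appendix

\section{Proof of the Completion-Time Bound}\label{app:no-release}

\begin{proof}[Proof of Claim~\ref{clm:no-release}]
Fix $y\ge2$, and let
\[
 N(\lambda)=\lambda+(\tau+1)\ceil{\frac{y-\lambda-1+\eta}{\tau}}^+
\]
be the bound of Lemma~\ref{lem:split-bound} for levels that are not urgent.
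Clearly $P_{\lambda,\tau}^{\eta}(y)\le N(\lambda)$. We consider three ranges of
$y$.

\medskip\noindent\emph{Case 1: $y\ge4$.}
Given $\tau$, the number $\lambda'+1-\eta$ is uniform on $(4,\tau+4]$. Write it
as $4+\tau W$, with $W$ uniform on $(0,1]$. The ceiling in $N(\lambda')$ is then
$\ceil{(y-4)/\tau-W}$. It is almost surely nonnegative, and its mean is
$(y-4)/\tau$. Therefore
\[
 \Ex\,N(\lambda')
 =\frac34\left(5+\frac43(y-4)\right)+\frac14\left(\frac{11}2+\frac54(y-4)\right)
 =\frac{21}{16}\,y-\frac18.
\]
If $\eta>0$, then $\ceil{(y-4+\eta)/\tau}\ge1$, and so $N(3)=N(\tau+3)+1$. The
event $\lambda\ne\lambda'$ has probability
$\frac25(\frac14+\frac1{16})=\frac18$. Hence $\Ex\,N(\lambda)=\frac{21}{16}y$.

\medskip\noindent\emph{Case 2: $18/5\le y<4$.}
We have
\[
 \Ex\,\lambda=\frac34\cdot5+\frac14\cdot\frac{11}2-\frac1{10}\cdot3-\frac1{40}\cdot4
 =\frac{189}{40}=\frac{21}{16}\cdot\frac{18}5.
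\]
In this case $N(\lambda)=\lambda$, except when $\lambda=3$ and $4-y<\eta<2/5$.
Then $N(\lambda)$ is larger by $\tau+1$. Thus
\[
 \Ex\,N(\lambda)=\frac{189}{40}
 +\left(\frac14\cdot4+\frac1{16}\cdot5\right)\left(y-\frac{18}5\right)
 =\frac{21}{16}\,y.
\]

\medskip\noindent\emph{Case 3: $2\le y<18/5$.}
Now $N(\lambda)=\lambda$ always. Write $g=g(y)$. The level $y$ is urgent exactly
when $\eta\ge g/(\lambda-2)$, and then the bound drops from $\lambda$ by
$\floor{\lambda/2}$. So $\Ex\,P_{\lambda,\tau}^{\eta}(y)=\frac{189}{40}-S$, where
$S$ is the expected drop. We must show that
\begin{equation}\label{eq:saving}
 S\ge\frac{21}{16}\left(\frac{18}5-y\right).
\end{equation}

Suppose first that $y<3$, so that $g=y-2<1$. We read the contributions from
Table~\ref{tab:no-release}. The five terms below come from $\lambda=3$, from
$\lambda=4$, from $\lambda=5$, from the pair $(6,4)$, and from the pairs $(6,3)$
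and $(7,4)$, for which $y$ is always urgent:
\begin{align*}
 S&\ge\frac5{16}\left(\frac25-g\right)+\frac58\left(1-\frac g2\right)
   +\frac58\left(1-\frac g3\right)+\frac3{16}\left(1-\frac g4\right)
   +\frac{15}{16}\cdot\frac35\\
 &=\frac{17}8-\frac{169}{192}\,g
 \ge\frac{21}{10}-\frac{21}{16}\,g.
\end{align*}
This is~\eqref{eq:saving}.

Suppose now that $y\ge3$, so that $g=2(y-2)\ge2$. Both $g/4$ and $g/5$ are at
least $2/5$. The contributions of $\lambda=5$, $\lambda=6$, and $\lambda=7$ give
\begin{align*}
 S&\ge\frac58\left(1-\frac g3\right)+\frac{15}{16}\left(1-\frac g4\right)
   +\frac3{16}\left(1-\frac g5\right)\\
 &=\frac{379}{480}-\frac{461}{480}(y-3)
 \ge\frac{378}{480}-\frac{630}{480}(y-3).
\end{align*}
The last expression equals the right side of~\eqref{eq:saving}.
\end{proof}

\section{Proof of the Completion-Time Bound with Release Dates}
\label{app:release}

\begin{proof}[Proof of Claim~\ref{clm:release}]
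Write $y=y_j$. In Table~\ref{tab:release}, each of the openings $O_1$, $O_2$,
$O_4$, $O_5$ has total weight $8/34$, and $O_3$ has weight $2/34$. For $y<4$ we
use~\eqref{eq:small}. If $2\le y\le3$, then
\[
 34D_j\le8(2+2+3+4)+2\cdot3=94\le50y.
\]
If $3<y<4$, then
\[
 34D_j\le8(5+6+3+4)+2\cdot3=150\le50y.
\]

For $y\ge4$ we use~\eqref{eq:open-bound}. This bound is nondecreasing in $y$, so
by letting $y$ decrease to $4$ it suffices to estimate it for $y>4$. As
in~\cite[Appendix~A]{CFKKMOS}, we apply Hermite's identity
\[
 \sum_{h=0}^{m-1}\ceil{\frac{w-h}{m}}=\ceil w
 \qquad(w\in\mathbb R,\ m\in\mathbb Z_{\ge1}).
\]
All thresholds are at most $6$, so all ceilings in~\eqref{eq:open-bound} are
nonnegative.

The four algorithms with $\tau=2$ have thresholds $\frac92,5,\frac{11}2,6$ and
last slots $5,5,6,7$. Their bounds add up to
\[
 23+3\sum_{h=0}^3\ceil{\frac{2y-9-h}{4}}=23+3\ceil{2y-9}\le6y-1.
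\]
For $\tau=3$, count $\OPEN_{3,3}$ twice, and lower its threshold from $4$ to
$\frac72$ in one of the two copies. This can only increase the bound. The six
thresholds are now $\frac72,4,\ldots,6$, and the last slots are $4,4,5,5,6,7$.
The six bounds add up to at most
\[
 31+4\sum_{h=0}^5\ceil{\frac{2y-7-h}{6}}=31+4\ceil{2y-7}\le8y+7.
\]
Therefore $34D_j\le7(6y-1)+(8y+7)=50y$.
\end{proof}

\end{document}
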